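\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\p}{\varphi}
\newcommand{\inv}{^{-1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\TR}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the fixed point theorems\\ for virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of Silva's theorems on an endomorphism of a
finitely generated virtually free group. The fixed point subgroup is finitely
generated, by a fixed point theorem for inverse transducers. For a uniformly
continuous endomorphism, this subgroup has finitely many orbits of regular
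fixed points in the boundary. For an automorphism, each regular fixed point is
an exponentially stable attractor or repeller. Both boundary results are
deduced from one estimate in a tree, and the orbit of a regular fixed point is
read off from one of its prefixes.
\end{abstract}

\section{Introduction}

In all that follows, $G$ is a finitely generated virtually free group and $\p$
is an endomorphism of $G$.

Gersten \cite{Ger} and Cooper \cite{Coo} showed that an automorphism of a free
group of finite rank has a finitely generated fixed point subgroup, and Cooper
obtained a similar finiteness statement for fixed points in the boundary.
Finite generation was extended to endomorphisms of free groups by Goldstein and
Turner \cite{GT}, to automorphisms of hyperbolic groups by Paulin \cite{Pau},
and to endomorphisms of virtually free groups by Sykiotis \cite{Syk}. The
dynamics of a free group automorphism near its infinite fixed points is
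described by Gaboriau, Jaeger, Levitt and Lustig in \cite{GJLL}.

Silva \cite{Sil} derived Sykiotis' result from a theorem on inverse transducers
and carried the boundary theory over to virtually free groups. He proved that
the regular fixed points of a uniformly continuous endomorphism fall into
finitely many $(\Fix\p)$-orbits, and that for an automorphism they are
exponentially stable attractors or repellers. His proof uses a special
generating set, automatic structures and a confluent rewriting system. He
establishes a bounded reduction property for the resulting normal forms, and
then analyses an infinite automaton which reads the fixed points.

More recently, Carvalho \cite{Car2} studied the finite fixed points by
restricting $\p$ to a fully invariant free subgroup. In 2026, Carvalho and
Silva \cite{CS} adapted Cooper's method to equalizers of monomorphisms of free
groups. To show that there are finitely many regular orbits, they choose an
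extremal point in each orbit, extract a rapidly converging subsequence, and
contradict extremality using powers of a suitable element.

We prove here the four main results of \cite{Sil} (Theorems 3.2, 4.1, 8.5 and
9.1 there) in full generality. We project $G$ onto the tree of a fully
invariant free subgroup, so that no normal forms for $G$ are needed. The
finiteness of the set of orbits then follows from an explicit invariant. Take
the last prefix $u$ of a regular fixed point for which $u\inv(u\p)$ is short:
this short word and the letter following $u$ determine the orbit. This
observation replaces both the automaton of \cite[Section 8]{Sil} and the
extremal argument of \cite{CS}. For the classification, we show that the
metric derivative at a regular fixed point is $0$ or $\infty$. The proof works
for every finite generating set of $G$.

Several ingredients are not new. The oriented graph and the edge count of
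Section 3 go back to \cite{GT}, and the graph was adapted to transducers in
\cite{Sil}. Our only contribution there is to treat it as the Schreier graph of
an action, which makes the analysis of paths in \cite{Sil} unnecessary.
Lemma \ref{median} is a form of the bounded cancellation lemma of Grayson and
Thurston \cite{Coo}; for its formulation through medians see \cite{Car1,Fio}.
That fixed points can only branch where $u\inv(u\p)$ is short belongs to
Cooper's method (see \cite[Lemma 2.2]{CS}), and our last prefix plays the role
of the last branching state in Silva's automaton. Lemma \ref{escape} and the
sign argument in Proposition \ref{derivative} come from
\cite[Proposition I.1]{GJLL}; see also \cite[Proposition 2.3]{ZZ}.

Section 2 fixes notation, and Sections 3 and 4 deal with finite fixed points.
We describe the boundary in Section 5 and prove the basic estimate in
Section 6. The orbits are counted in Section 7 and the regular fixed points are
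classified in Section 8. Section 9 contains an example and a remark on
equalizers.

\section{Preliminaries}

Mappings are written on the right, and $\Fix\p=\{g\in G\mid g\p=g\}$. We write
$|u|$ for the length of a word $u$ and $u^{[n]}$ for its prefix of length $n$.

Let $F$ be the free group on a finite set $A$, and let $\wt A=A\cup A\inv$. We
view the elements of $F$ both as reduced words and as vertices of the Cayley
tree. Let $[u,v]$ be the segment joining $u$ and $v$, and let $u\wedge v$ be
their longest common prefix. We use two properties of this tree.
\begin{itemize}
\item[(T1)] The vertex $u\wedge v$ lies on each of $[1,u]$, $[1,v]$ and
$[u,v]$. Moving $u$ or $v$ a distance $k$ moves $u\wedge v$ a distance at most
$k$.
\item[(T2)] If a sequence of vertices goes from $u$ to $v$ by steps of length
at most $k$, then every vertex of $[u,v]$ is within $k$ of some term. Indeed,
the segments joining consecutive terms cover $[u,v]$.
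\end{itemize}
Let $\partial F$ be the set of infinite reduced words. We give
$\wh F=F\cup\partial F$ the usual prefix topology, for which
$\wedge:\wh F\times\wh F\to\wh F$ is continuous.

The \emph{rational} subsets of a group are those obtained from finite subsets
by finitely many unions, products and passages to the generated submonoid. In
particular, a finite union of cosets of a finitely generated subgroup is
rational.

The next lemma is standard (compare \cite[Section 4]{Car2}).

\begin{lemma}\label{invariant}
The group $G$ has a free subgroup $F$ of finite rank and finite index such that
$F\p\subseteq F$ for every endomorphism $\p$ of $G$.
\end{lemma}

\begin{proof}
Take a free normal subgroup $F_0$ of finite index. Let $F$ be the intersection
of the kernels of the finitely many homomorphisms $\theta:G\to G/F_0$. Then $F$
has finite index and lies in $F_0$, so it is free of finite rank. Each
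$\p\theta$ is again one of these homomorphisms, so $F\p\theta=1$ for all
$\theta$, that is, $F\p\subseteq F$.
\end{proof}

\section{Inverse transducers}

Let $F$ be free on a finite set $A$. A \emph{finite inverse transducer} $\TR$
has a finite set of states $Q$ and an initial state $q_0$. For each $q\in Q$
and $a\in\wt A$ it has a next state $qa$ and an output word $(q,a)\lambda$ over
$\wt A$, subject to
\begin{equation}\label{inverse}
(qa)a\inv=q,\qquad (qa,a\inv)\lambda=((q,a)\lambda)\inv .
\end{equation}
Reading $g\in F$ from $q_0$ leads to a state $q_0g$. The product in $F$ of the
successive outputs is denoted by $g\wt\TR$.

\begin{theorem}\label{transducer}
Let $\TR$ be a finite inverse transducer. Then
$$H=\{g\in F\mid g\wt\TR=g,\ q_0g=q_0\}$$
is a finitely generated subgroup of $F$. For every $z\in F$, the set
$L=\{g\in F\mid g\wt\TR=gz\}$ is a union of at most $|Q|$ right cosets of $H$,
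and is therefore rational.
\end{theorem}

\begin{proof}
By (\ref{inverse}), the rule
$$(w,q)\cdot a=\bigl(a\inv w\,((q,a)\lambda),\ qa\bigr)\qquad(a\in\wt A)$$
defines a right action of $F$ on $F\times Q$. We have
$(1,q_0)\cdot g=(g\inv(g\wt\TR),q_0g)$. Thus $H$ is the stabilizer of
$(1,q_0)$, and $L$ consists of the elements sending $(1,q_0)$ into
$\{z\}\times Q$. It remains to bound the rank of $H$.

Let $\Gamma$ be the Schreier graph of the orbit of $(1,q_0)$. It has an edge
from $x$ to $x\cdot a$ for each vertex $x$ and each $a\in A$, and this edge
reads $a\inv$ when crossed backwards. Its fundamental group is $H$. Let each
vertex $(w,q)$ with $w\neq1$ \emph{choose} the edge by which one leaves it
reading the first letter of $w$.

Let $M$ bound the lengths of the outputs, and consider the edge leaving $(w,q)$
with label $a$, where $|w|\geq M$. If $w$ begins with $a$, this edge is chosen
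by $(w,q)$. Otherwise $a\inv w$ is reduced and longer than $M$, so the reduced
form of $a\inv w\,((q,a)\lambda)$ begins with $a\inv$, and the edge is chosen by
$(w,q)\cdot a$. Hence the number $r$ of edges which are not chosen is finite.

A vertex chooses at most one edge, so a finite connected subgraph of $\Gamma$
with $n$ vertices has at most $n+r$ edges, and its fundamental group has rank
at most $r+1$. Any finitely many edges outside a spanning tree of $\Gamma$ can
be joined by a finite subtree of it, so there are at most $r+1$ such edges.
Thus $H$ has rank at most $r+1$.
\end{proof}

\section{The fixed point subgroup}

From now on, $F$ is the subgroup given by Lemma \ref{invariant} and $A$ is a
basis of $F$.

\begin{theorem}\label{fg}
For every endomorphism $\p$ of $G$, the subgroup $\Fix\p$ is finitely
generated.
\end{theorem}

\begin{proof}
Apply Theorem \ref{transducer} to the transducer with one state and outputs
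$(q_0,a)\lambda=a\p$. It shows that $F\cap\Fix\p$ is finitely generated, and
this subgroup has finite index in $\Fix\p$.
\end{proof}

\section{A model for the boundary}

Let $d$ be the word metric of any finite generating set of $G$, and write
$$\|g\|=d(1,g),\qquad (g|h)=\tfrac12\bigl(\|g\|+\|h\|-d(g,h)\bigr).$$
For real numbers, or for elements of $(G,d)$, we write $x\approx y$ if the
distance between $x$ and $y$ is bounded by a constant depending only on $G$,
$F$, the chosen metrics and $\p$. On $F$, both $d$ and the tree distance are
left invariant and have finite balls. So either of them may be used to
interpret $\approx$ on $F$, and $|u|\to\infty$ if and only if
$\|u\|\to\infty$.

Call a metric $\rho$ on $G$ \emph{visual} if there is $c>1$ such that
$\log_c\rho(g,h)\approx-(g|h)$ for all $g\neq h$. The usual hyperbolic metric,
called $d_2$ in \cite{Sil}, is visual by construction
\cite[Chapter 7]{GH}. We fix a visual metric $\rho$. The completion of
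$(G,\rho)$ is denoted by $\wh G$, and $\partial G=\wh G\setminus G$ is the
\emph{boundary}.

For $g\in G$, let $g\pi$ be an element of $F$ nearest to $g$ for $d$. Then
$\pi$ fixes $F$ pointwise, and $g\pi\approx g$ because $F$ has finite index.
Put $g\wedge h=g\pi\wedge h\pi$.

\begin{lemma}\label{tree}
Let $g,h\in G$.
\begin{itemize}
\item[(i)] If $m\in[g\pi,h\pi]$, then every $d$-geodesic from $g$ to $h$ has a
vertex $x\approx m$. Consequently $d(g,h)\approx d(g,m)+d(m,h)$.
\item[(ii)] $(g|h)\approx\|g\wedge h\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The image of the geodesic under $\pi$ goes from $g\pi$ to $h\pi$ by bounded
steps. By (T2), the geodesic has a vertex $x$ with $m\approx x\pi\approx x$.

(ii) By (T1), we may apply (i) with $m=g\wedge h$ to the pairs $(1,g)$, $(1,h)$
and $(g,h)$. Substitute the three estimates in the definition of $(g|h)$.
\end{proof}

The points of $(G,\rho)$ are isolated, since $(g|h)\leq\|g\|$. By (ii), a
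sequence $(g_n)$ which is not eventually constant is therefore Cauchy if and
only if $|g_m\wedge g_n|\to\infty$ as $m,n\to\infty$. This means that $(g_n\pi)$
converges to a point of $\partial F$, and two such sequences are equivalent
exactly when they give the same point. So we identify $\partial G$ with
$\partial F$, extend $\pi$ by the identity on $\partial F$, and put
$\alpha\wedge\beta=\alpha\pi\wedge\beta\pi$ on $\wh G$. If $\alpha\neq\beta$,
this word is finite, and passing to the limit in (ii) gives
\begin{equation}\label{metric}
\log_c\rho(\alpha,\beta)\approx-\|\alpha\wedge\beta\| .
\end{equation}
In particular, the closure of $F$ in $\wh G$ is $\wh F$ with its prefix
topology, and $\wedge$ is continuous on $\wh G\times\wh G$. The action of $G$ on
$\wh G$ is the continuous extension of left multiplication, so $F$ acts on
$\partial F$ by concatenation and free reduction.

The remainder of this section serves only to check that our statements cover
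the metric $d_3$ in which exponential stability is expressed in \cite{Sil}. Let
$\overline g$ be the shortlex least word representing $g$. For $g\neq h$, one
sets $d_3(g,h)=2^{-k}$, where $k$ is the length of the longest common prefix of
$\overline g$ and $\overline h$. This metric is considered only for generating
sets with the following property, for some integer $N$:
\begin{itemize}
\item[$(*)$] if $u$ is a geodesic word and $x$ is any word, then $ux$ is equal
in $G$ to a geodesic word sharing with $u$ a prefix of length at least
$|u|-N|x|$.
\end{itemize}
The lexicographic comparison in the next proof is that of
\cite[Lemma 5.3]{Sil}.

\begin{lemma}
If the generating set satisfies $(*)$, then $d_3$ is visual.
\end{lemma}

\begin{proof}
The triangle inequality gives $k\leq(g|h)$. Let $u,v$ be the prefixes of
$\overline g,\overline h$ of length $n=\lfloor(g|h)\rfloor$; they are also
shortlex least. By Lemma \ref{tree}, the geodesics $\overline g$ and
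$\overline h$ both pass at bounded distance from $g\wedge h$, necessarily at
times $\approx\|g\wedge h\|\approx n$. Hence $d(u,v)\leq D$ for an integer
constant $D$. Suppose that $p=n-ND$ is positive. By $(*)$, the word $v$ is equal
in $G$ to a geodesic word beginning with $u^{[p]}$, so $v^{[p]}\leq u^{[p]}$
lexicographically. By symmetry, $u^{[p]}=v^{[p]}$. Thus $k\geq n-ND$ in all
cases.
\end{proof}

\section{Uniformly continuous endomorphisms}

Both theorems on infinite fixed points rest on the following estimate.

\begin{lemma}\label{median}
If $\Ker\p$ is finite, then $g\p\wedge h\p\approx(g\wedge h)\p$ for all
$g,h\in G$.
\end{lemma}

\begin{proof}
Since $\p$ is Lipschitz for $d$, we have $g\p\pi\approx g\p\approx g\pi\p$. By
(T1) and $F\p\subseteq F$, we may therefore assume that $g,h\in F$. Put
$m=g\wedge h$ and $m'=g\p\wedge h\p$.

Each of the segments $[1,g]$, $[1,h]$, $[g,h]$ is sent by $\p$ to a sequence
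with bounded steps, and $m'$ lies between the ends of that sequence. By (T2),
the three segments contain vertices $p_1,p_2,p_3$, respectively, with
$p_i\p\approx m'$. Then $(p_i\inv p_j)\p\approx1$. Since $\p$ is finite-to-one,
it follows that $p_1\approx p_2\approx p_3$.

Remove $m$ from the tree. Each component contains at most one of $1,g,h$, and
so misses the segment joining the other two. Hence no component contains all
the $p_i$, and $m$ lies on some segment $[p_i,p_j]$. Therefore $m\approx p_i$
and $m\p\approx p_i\p\approx m'$.
\end{proof}

\begin{proposition}\label{extension}
A nontrivial endomorphism $\p$ is uniformly continuous for $\rho$ if and only
if $\Ker\p$ is finite. In that case, let $\Phi:\wh G\to\wh G$ be its continuous
extension. There is a constant $B\geq0$ such that, for all distinct
$\alpha,\beta\in\wh G$, the word $\alpha\Phi\wedge\beta\Phi$ is finite and lies
within tree distance $B$ of $(\alpha\wedge\beta)\p$.
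\end{proposition}

\begin{proof}
Suppose that $\Ker\p$ is infinite. Fix $g$ with $g\p\neq1$ and let
$\|k\|\to\infty$ with $k\in\Ker\p$. Since $(k|kg)\geq\|k\|-\|g\|$, we have
$\rho(k,kg)\to0$, while the images of $k$ and $kg$ remain $1$ and $g\p$. So $\p$
is not uniformly continuous.

Suppose that $\Ker\p$ is finite. If $\|g\wedge h\|\to\infty$, then
$\|(g\wedge h)\p\|\to\infty$, and so $\|g\p\wedge h\p\|\to\infty$ by
Lemma \ref{median}. By (\ref{metric}), this is uniform continuity.

Let $B$ bound the tree distance in Lemma \ref{median}, and take sequences
$g_n\to\alpha$ and $h_n\to\beta$ in $G$. For large $n$ we have
$g_n\wedge h_n=\alpha\wedge\beta$. Then $g_n\p\wedge h_n\p$ lies in the finite
ball of radius $B$ about $(\alpha\wedge\beta)\p$, and so does its limit
$\alpha\Phi\wedge\beta\Phi$.
\end{proof}

\section{Infinite fixed points}

Let $\p$ be uniformly continuous. The fixed points of $\Phi$ in $\partial G$ are
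called \emph{infinite}. Those outside the closure of $\Fix\p$ are
\emph{regular}, and they form the set $\Reg\Phi$. By continuity,
$(g\alpha)\Phi=(g\p)(\alpha\Phi)$ for $g\in G$ and $\alpha\in\wh G$. So $\Fix\p$
acts on the infinite fixed points and, since it preserves its own closure, on
$\Reg\Phi$. The trivial endomorphism has no infinite fixed points, so we may
assume that $\Ker\p$ is finite and take $B$ from Proposition \ref{extension}.

The \emph{displacement} of $u\in F$ is $u\Delta=u\inv(u\p)\in F$. Clearly,
\begin{equation}\label{same}
u\Delta=v\Delta\quad\Longrightarrow\quad uv\inv\in\Fix\p .
\end{equation}

\begin{lemma}\label{escape}
If $\alpha\in\Reg\Phi$, then $|\alpha^{[n]}\Delta|\to\infty$.
\end{lemma}

\begin{proof}
Otherwise there are prefixes $u_0,u_1,\ldots$ of $\alpha$, of increasing length,
with the same displacement. The elements $u_iu_0\inv$ lie in $\Fix\p$ by
(\ref{same}) and converge to $\alpha$, so $\alpha$ is not regular.
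\end{proof}

\begin{theorem}\label{orbits}
For every uniformly continuous endomorphism $\p$ of $G$, the action of $\Fix\p$
on $\Reg\Phi$ has finitely many orbits.
\end{theorem}

\begin{proof}
Let $\alpha\in\Reg\Phi$. Since $1\Delta=1$, Lemma \ref{escape} shows that
$\alpha$ has a longest prefix $u$ with $|u\Delta|\leq B$. Let $a$ be the next
letter of $\alpha$, and call $(u\Delta,a)$ the \emph{type} of $\alpha$. There
are finitely many types, so it suffices to show that the type determines the
orbit.

First, $\alpha$ is the only infinite fixed point beginning with $ua$. If $\beta$
were another, then $w=\alpha\wedge\beta=\alpha\Phi\wedge\beta\Phi$ would be a
prefix of $\alpha$ longer than $u$, and Proposition \ref{extension} would give
$|w\Delta|\leq B$.

Now let $\alpha'\in\Reg\Phi$ have the same type, so that $\alpha'=va\gamma$ as a
reduced word, with $v\Delta=u\Delta$. By (\ref{same}), we have
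$uv\inv\in\Fix\p$, so $uv\inv\alpha'=ua\gamma$ is an infinite fixed point. The
word $ua\gamma$ is reduced, because $ua$ and $a\gamma$ are. Hence
$uv\inv\alpha'=\alpha$.
\end{proof}

\section{Classification of the infinite fixed points}

A point $\alpha\in\Reg\Phi$ is an \emph{exponentially stable attractor} if there
are $\varepsilon,k,\ell>0$ such that
$$\rho(\alpha,\beta\Phi^n)\leq k\,2^{-\ell n}\rho(\alpha,\beta)$$
for all $n\geq0$ and all $\beta\in\wh G$ with $\rho(\alpha,\beta)<\varepsilon$.
If $\p$ is an automorphism, then both $\p$ and $\p\inv$ extend continuously by
Proposition \ref{extension}, so $\Phi$ is a homeomorphism. An
\emph{exponentially stable repeller} is then an exponentially stable attractor
for $\Phi\inv$.

The main step does not require $\p$ to be invertible.

\begin{proposition}\label{derivative}
Let $\p$ be uniformly continuous and let $\alpha\in\Reg\Phi$. As $\beta$ tends to
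$\alpha$ in $\wh G\setminus\{\alpha\}$, the ratio
$\rho(\alpha,\beta\Phi)/\rho(\alpha,\beta)$ tends either to $0$ or to $\infty$.
\end{proposition}

\begin{proof}
Write $u_n=\alpha^{[n]}$ and $t_n=\|u_n\|-\|u_n\p\|$. Given $\beta\neq\alpha$,
let $n=|\alpha\wedge\beta|$ and $v=\alpha\wedge\beta\Phi$. Since
$\alpha\Phi=\alpha$, Proposition \ref{extension} shows that $v$ is finite and
$v\approx u_n\p$. By (\ref{metric}),
$$\log_c\frac{\rho(\alpha,\beta\Phi)}{\rho(\alpha,\beta)}
\approx\|u_n\|-\|v\|\approx t_n .$$
We have $n\to\infty$ as $\beta\to\alpha$, so it suffices to show that $t_n$
tends to $-\infty$ or to $+\infty$.

Both $u_n$ and $v$ are prefixes of $\alpha$, so one of them lies on the segment
from $1$ to the other. Lemma \ref{tree}(i) gives
$$|t_n|\approx\bigl|\,\|u_n\|-\|v\|\,\bigr|\approx d(u_n,v)
\approx d(u_n,u_n\p)=\|u_n\Delta\| .$$
This holds for every $n$, as we may take $\beta=u_n$. Hence $|t_n|\to\infty$ by
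Lemma \ref{escape}. Since $t_{n+1}\approx t_n$, the sign of $t_n$ is eventually
constant.
\end{proof}

\begin{theorem}\label{classification}
If $\p$ is an automorphism of $G$, then every $\alpha\in\Reg\Phi$ is an
exponentially stable attractor or an exponentially stable repeller.
\end{theorem}

\begin{proof}
If the ratio in Proposition \ref{derivative} tends to $0$, then
$\rho(\alpha,\beta\Phi)\leq\frac12\rho(\alpha,\beta)$ on some ball about
$\alpha$. This ball is mapped into itself, and iteration gives the required
inequality with $k=\ell=1$. If the ratio tends to $\infty$, substitute
$\beta=\gamma\Phi\inv$. Since $\Phi\inv$ is a homeomorphism fixing $\alpha$, we
get $\rho(\alpha,\gamma\Phi\inv)/\rho(\alpha,\gamma)\to0$ as $\gamma\to\alpha$,
and the first case applies to $\Phi\inv$.
\end{proof}

\section{Example and concluding remarks}

\noindent\textbf{Example.}
Let $G=\Z\times\Z_2$ and $(m,n)\p=(2m,n)$, as in \cite[Section 10]{Sil}. The
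construction there needs a third generator, but here $(1,0)$ and $(0,1)$
suffice. Take $F=\langle a\rangle$ with $a=(2,0)$. The subgroup $\Fix\p$ is
finite, and the two boundary points $aaa\cdots$ and $a\inv a\inv a\inv\cdots$
are regular fixed points. For each of them $t_n=2n-4n\to-\infty$, so both are
exponentially stable attractors.

\medskip

Section 7 also yields the theorem of Carvalho and Silva on equalizers
\cite[Theorem 2.3]{CS}. Let $\p,\psi$ be injective endomorphisms of a free group
$F$ of finite rank, with extensions $\Phi,\Psi$ and constants $B_\p,B_\psi$ as
in Proposition \ref{extension}. Put $E=\{u\in F\mid u\p=u\psi\}$ and redefine
$u\Delta=(u\psi)\inv(u\p)$. Then (\ref{same}) holds with $E$ in place of
$\Fix\p$. If $\Phi$ and $\Psi$ agree at two distinct points $\alpha$ and
$\beta$, then $|(\alpha\wedge\beta)\Delta|\leq B_\p+B_\psi$. The proofs of
Lemma \ref{escape} and Theorem \ref{orbits} now show that the boundary points
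outside the closure of $E$ at which $\Phi$ and $\Psi$ agree form at most
$$2|A|\cdot\bigl|\{w\in F: |w|\leq B_\p+B_\psi\}\bigr|$$
orbits under $E$. This bound depends on $\p$ and $\psi$, so it does not settle
the conjecture in \cite{CS} that there is a bound depending only on the rank
of $F$.

\end{document}
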